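\documentclass[a4paper,12pt]{article}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\stP}{\mathrm{P}}
\newcommand{\stE}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rhohat}{\hat\rho}
\newcommand{\abs}[1]{\lvert #1\rvert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Hitting distributions of $\alpha$-stable processes via successive overshoots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of the formula of Kyprianou, Pardo and Watson for the
position at which a stable process with two-sided jumps first enters an
interval. The process is observed each time it passes the nearer endpoint.
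The resulting Markov chain satisfies two identities, both consequences of
Euler's reflection integral, and iterating them gives the formula for all
$\alpha\in(0,2)$ at once. The only input from fluctuation theory is the
classical law of the overshoot of a single level.
\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\ge0}$ be a real L\'evy process, that is, a c\`adl\`ag process
with independent and stationary increments, and write $\stP_x$ for its law
when started from $x$. It is called \emph{strictly $\alpha$-stable} if, for
each $k>0$, the processes $(kX_{k^{-\alpha}t})_{t\ge0}$ and $X$ have the same
law under $\stP_0$. Up to a linear change of time, which has no effect on
hitting distributions, such a process is determined by $\alpha$ and by
$\rho=\stP_0(X_1>0)$; see \cite[Chapter VIII]{Ber}. With $\rhohat=1-\rho$,
we use throughout the abbreviations
\[
  a=\alpha\rho,\qquad b=\alpha\rhohat,\qquad
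  s_\theta=\frac{\sin(\pi\theta)}{\pi},
\]
so that $a+b=\alpha$. We assume that $\alpha\in(0,2)$ and that $X$ has jumps
of both signs, which amounts to
\[
  0<a<1,\qquad 0<b<1.
\]
This covers every pair $(\alpha,\rho)$ admitted in \cite{KPW}, and also the
Cauchy process with drift ($\alpha=1$, $\rho\ne1/2$).

\medskip

The law of the position at which $X$ first enters a bounded interval was
found by Blumenthal, Getoor and Ray \cite{BGR} in the symmetric case, and by
Port \cite{Port} for recurrent processes with one-sided jumps. The general
two-sided case was settled by Kyprianou, Pardo and Watson \cite{KPW}. They
erase the negative part of the path, apply the Lamperti transform, compute
the Wiener--Hopf factors of the resulting L\'evy process and, when
$\alpha>1$, invert a double Laplace transform; see also the survey
\cite{Kyp}.

The simplest earlier proof known to us is that of Profeta and Simon
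\cite{PS}, who extend the potential-theoretic method of \cite{BGR}. For
$\alpha<1$ they solve an Abel integral equation, using hypergeometric
identities, a M\"obius substitution and a uniqueness theorem for potentials.
For $\alpha>1$ they use a compensated potential kernel, and a second
hypergeometric computation identifies an unknown additive term. They reach
the case $\alpha=1$ by a limit in the Skorokhod topology.

The proof given here uses none of these tools. Starting from the overshoot
law for a half-line, it needs only the strong Markov property and the
integral
\begin{equation}\label{euler}
  s_\theta\int_0^\infty\frac{u^{\theta-1}}{u+\lambda}\,\dd u
  =\lambda^{\theta-1},\qquad 0<\theta<1,\ \lambda>0.
\end{equation}
The value of $\alpha$ matters only in the evaluation of one elementary limit,
and the recurrence or transience of $X$ need not be known in advance.

The decomposition behind the proof is not new. Rogozin \cite{Rog} treated
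exit from an interval by means of two coupled equations built from one-sided
overshoots. Kadankova and Veraverbeke \cite[Theorem 2]{KV} wrote down the
corresponding system for entry into an interval by a general L\'evy process,
and expressed its solution as a series of iterated kernels. A remark in
\cite[\S6]{KPW} raises the possibility of such an approach for stable
processes, but sets it aside on account of the complexity of the equations
and the question of uniqueness. The chain of successive crossings is also
used in \cite{DWW} to construct harmonic functions, and in \cite{KMP} for
simulation. Our contribution is to show that in the stable case a
cancellation reduces the equations to \eqref{euler}, and that the same
cancellation yields an invariant function which settles uniqueness.

\medskip\noindent
Our results concern the stopping time
\[
  \tau=\inf\{t>0:X_t\in(-1,1)\}.
\]
The first is \cite[Theorem 1.1]{KPW}, with its two cases combined as in
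\cite{PS}. We write $(\alpha-1)_+=\max(\alpha-1,0)$.

\begin{thm}\label{main}
Let $\alpha\in(0,2)$ and $x>1$. For $y\in(-1,1)$,
\begin{multline*}
  \stP_x(X_\tau\in\dd y,\ \tau<\infty)/\dd y
  =\frac{\sin(\pi\alpha\rhohat)}{\pi}
   (1+y)^{-\alpha\rho}(1-y)^{-\alpha\rhohat}\\
  \times\left[\frac{(x+1)^{\alpha\rho}(x-1)^{\alpha\rhohat}}{x-y}
   -(\alpha-1)_+\int_1^x(t-1)^{\alpha\rhohat-1}(t+1)^{\alpha\rho-1}\,\dd t
   \right].
\end{multline*}
If $\alpha\ge1$, then $\stP_x(\tau<\infty)=1$.
\end{thm}

\noindent
The law for $x<-1$ follows on replacing $X$ by $-X$. The method also gives
\cite[Corollary 1.2]{KPW}, with no need to integrate the density.

\begin{cor}\label{escape}
Let $\alpha\in(0,1)$ and $x>1$. Then
\[
  \stP_x(\tau=\infty)
  =\frac{\Gamma(1-\alpha\rho)}{\Gamma(\alpha\rhohat)\Gamma(1-\alpha)}
   \int_0^{\frac{x-1}{x+1}}u^{\alpha\rhohat-1}(1-u)^{-\alpha}\,\dd u.
\]
\end{cor}

\medskip\noindent
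Section \ref{s:chain} recalls the overshoot law and uses it to write the
hitting density as a series. Section \ref{s:identities} establishes the two
identities which allow the series to be summed. Theorem \ref{main} and
Corollary \ref{escape} are deduced in Section \ref{s:proofs}.

\section{Overshoots and the crossing chain}\label{s:chain}

For $\theta\in(0,1)$, let $\xi_\theta$ be a random variable with density
$s_\theta u^{-\theta}(1+u)^{-1}$, $u>0$. This has total mass one by
\eqref{euler}. We use the following classical fact; see \cite{Rog} or
\cite[Corollary 3.5]{KP}.

\begin{quote}
\emph{Started at distance $d>0$ below a level, $X$ passes above that level
almost surely, and its overshoot has the law of $d\,\xi_a$. For passage below
a level the same holds with $\xi_b$ in place of $\xi_a$.}
\end{quote}

\noindent
For completeness we recall the derivation. By scaling, take $d=1$. The upward
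overshoot of $X$ is that of its ascending ladder height process, which is a
stable subordinator of index $a$ \cite[Lemma VIII.1]{Ber}. Suitably
normalised, this has renewal density $w^{a-1}/\Gamma(a)$ and L\'evy density
$aw^{-1-a}/\Gamma(1-a)$. The compensation formula
\cite[Proposition III.2]{Ber} therefore gives the overshoot density at $u>0$
as
\[
  a s_a\int_0^1w^{a-1}(1+u-w)^{-1-a}\,\dd w
  =\frac{s_a}{1+u}\left[\Bigl(\frac{w}{1+u-w}\Bigr)^a\right]_{w=0}^{w=1}
  =\frac{s_au^{-a}}{1+u}.
\]
Since this has mass one, there is no atom at zero. The downward statement is
the upward statement for $-X$.

\medskip

Let $D=\RR\setminus[-1,1]$ and start $X$ from $x\in D$. Put $\sigma_0=0$ and
$Z_0=x$. As long as $Z_n\in D$, define
\[
  \sigma_{n+1}=\begin{cases}
    \inf\{t>\sigma_n:X_t<1\}, & Z_n>1,\\
    \inf\{t>\sigma_n:X_t>-1\}, & Z_n<-1,
  \end{cases}
  \qquad Z_{n+1}=X_{\sigma_{n+1}}.
\]
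The construction stops at $N=\inf\{n:Z_n\notin D\}\le\infty$. By the strong
Markov property and the overshoot law, each $\sigma_n$ so defined is almost
surely finite, and $Z$ is a Markov chain with transition density
\begin{equation}\label{kernel}
  r(x,z)=\begin{cases}
    s_b\,(x-1)^b(1-z)^{-b}(x-z)^{-1}, & x>1,\ z<1,\\
    s_a\,(-1-x)^a(1+z)^{-a}(z-x)^{-1}, & x<-1,\ z>-1,
  \end{cases}
\end{equation}
and $r(x,z)=0$ otherwise. In particular, $Z$ almost surely avoids $\pm1$.
We call $Z$ the \emph{crossing chain}.

For a measurable function $g$ on $D$, let
\[
  Kg(x)=\int_Dr(x,z)g(z)\,\dd z,
  \qquad\text{so that}\qquad
  K^ng(x)=\stE_x[g(Z_n);\,N>n].
\]
We write $r_y$ for the function $r(\cdot,y)$ on $D$.

\begin{lem}\label{series}
Let $x\in D$. Then $\stP_x(\tau=\infty)=\stP_x(N=\infty)$, and
\[
  \stP_x(X_\tau\in\dd y,\ \tau<\infty)
  =\sum_{n=0}^\infty K^nr_y(x)\,\dd y,\qquad y\in(-1,1).
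\]
\end{lem}

\begin{proof}
For $n<N$, the process $X$ stays outside $(-1,1)$ during
$[\sigma_n,\sigma_{n+1})$. Hence $\tau=\sigma_N$ and $X_\tau=Z_N$ almost
surely on $\{N<\infty\}$. On $\{N=\infty\}$ we have $\abs{Z_{n+1}-Z_n}>2$ for
every $n$. As $X$ has left limits, this forces $\sigma_n\to\infty$, and so
$\tau=\infty$. Finally, the Markov property at step $n$ gives
$\stP_x(N=n+1,\ Z_N\in\dd y)=K^nr_y(x)\,\dd y$, and we sum over $n$.
\end{proof}

\section{Two identities for the crossing chain}\label{s:identities}

Set
\[
  m(x)=\abs{x+1}^a\abs{x-1}^b,\qquad
  c(x)=\begin{cases}s_b,&x>1,\\ s_a,&x<-1,\end{cases}
\]
and define, for $x\in D$ and $y\in(-1,1)$,
\[
  h_y(x)=\frac{c(x)\,m(x)}{m(y)\,\abs{x-y}},\qquad
  v(x)=\frac{c(x)\,m(x)}{x^2-1},\qquad
  V(x)=\left\lvert\int_0^xv(t)\,\dd t\right\rvert,
\]
with the convention that $v=V=0$ on $[-1,1]$. Since $a,b>0$, the function $v$
is locally integrable, so $V$ is finite; it is strictly positive on $D$. In
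this notation, the density asserted in Theorem \ref{main} is
\begin{equation}\label{candidate}
  f_y(x)=h_y(x)-(\alpha-1)_+\frac{V(x)}{m(y)}.
\end{equation}

\begin{prop}\label{identities}
The following hold on $D$.
\begin{enumerate}[(i)]
  \item $h_y=r_y+Kh_y$ for every $y\in(-1,1)$.
  \item $V=KV$.
\end{enumerate}
\end{prop}

\begin{proof}
Changing the signs of all space variables and exchanging $a$ with $b$
preserves $r$, $h$ and $V$. It is therefore enough to check both identities
at a point $x>1$. For $z<-1$, the factor $(1-z)^{-b}$ in \eqref{kernel}
cancels the factor $(1-z)^b$ in $m(z)$. Writing $z=-1-u$, we are left with
\begin{equation}\label{cancel}
  r(x,z)\,c(z)\,m(z)=s_b(x-1)^b\,\frac{s_au^a}{u+x+1},\qquad u>0.
\end{equation}

(i) We have $\abs{z-y}=u+y+1$ and
\[
  \frac{u}{(u+x+1)(u+y+1)}
  =\frac1{x-y}\left(\frac{x+1}{u+x+1}-\frac{y+1}{u+y+1}\right).
\]
Hence, by \eqref{cancel} and then \eqref{euler},
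\begin{align*}
  Kh_y(x)
  &=\frac{s_b(x-1)^b}{m(y)}
    \int_0^\infty\frac{s_au^a\,\dd u}{(u+x+1)(u+y+1)}\\
  &=\frac{s_b(x-1)^b}{m(y)}\cdot\frac{(x+1)^a-(y+1)^a}{x-y}
   =h_y(x)-r_y(x).
\end{align*}

(ii) For $t>1$, the law of $Z_1$ under $\stP_t$ is that of $1-(t-1)\xi_b$.
Since $V(z)=\int_z^1v(w)\,\dd w$ for $z<1$, the substitution
$w=1-(t-1)\xi_b$ and Tonelli's theorem give
\[
  KV(x)=\stE\bigl[V(1-(x-1)\xi_b)\bigr]
  =\int_1^x\stE\bigl[\xi_b\,v(1-(t-1)\xi_b)\bigr]\,\dd t.
\]
For $z=-1-u<-1$ we have $(1-z)v(z)=c(z)m(z)/u$. So, by \eqref{cancel} and
\eqref{euler} again, the last integrand equals
\begin{align*}
  \int_{-\infty}^{-1}\frac{1-z}{t-1}\,v(z)\,r(t,z)\,\dd z
  &=s_b(t-1)^{b-1}\int_0^\infty\frac{s_au^{a-1}}{u+t+1}\,\dd u\\
  &=s_b(t-1)^{b-1}(t+1)^{a-1}=v(t).
\end{align*}
Thus $KV(x)=\int_1^xv(t)\,\dd t=V(x)$.
\end{proof}

\begin{rem}
Up to a constant factor on each half-line, $V$ is the function shown by
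D\"oring, Kyprianou and Weissmann \cite{DKW} to be invariant for $X$ killed on
entering $[-1,1]$. Part (ii) is the counterpart of their result for the
crossing chain, and its proof does not rely on that result.
\end{rem}

\section{Proofs of main results}\label{s:proofs}

We shall iterate the identities of Proposition \ref{identities}. The
remainder is controlled by a comparison with $V$, of the familiar
Phragm\'en--Lindel\"of type.

\begin{lem}\label{vanish}
Let $g\colon D\to\RR$ be measurable and bounded on bounded sets, and suppose
that $g(z)/V(z)\to0$ as $\abs z\to\infty$. Then $K^ng(x)\to0$ as
$n\to\infty$, for every $x\in D$.
\end{lem}

\begin{proof}
Let $q(z)=\stP_z(N=1)$. This is the probability that
$\xi_\theta<2/(\abs z-1)$, where $\theta=b$ if $z>1$ and $\theta=a$ if $z<-1$.
It is therefore bounded away from zero on bounded subsets of $D$. Given
$\varepsilon>0$, we have $\abs g\le\varepsilon V$ outside a bounded set, and
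so there is a constant $C$ such that $\abs g\le\varepsilon V+Cq$ on all of
$D$. Since $KV=V$,
\[
  K^n\abs g(x)\le\varepsilon V(x)+C\,\stP_x(N=n+1).
\]
The last probability tends to zero as $n\to\infty$, and $\varepsilon$ is
arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $y\in(-1,1)$, and let $f_y$ be as in \eqref{candidate}. By Proposition
\ref{identities}, $f_y=r_y+Kf_y$. Iterating,
\begin{equation}\label{iterate}
  f_y=\sum_{k=0}^{n-1}K^kr_y+K^nf_y,
\end{equation}
where all integrals converge absolutely because $K^nh_y\le h_y$ and
$K^nV=V$.

We check that Lemma \ref{vanish} applies to $f_y$. It is bounded on bounded
subsets of $D$, since $\abs{z-y}\ge1-\abs y$ for $z\in D$. As
$\abs z\to\infty$,
\[
  m(y)h_y(z)\sim c(z)\abs z^{\alpha-1}
  \qquad\text{and}\qquad
  v(z)\sim c(z)\abs z^{\alpha-2}.
\]
If $\alpha>1$, then $V(z)\sim c(z)\abs z^{\alpha-1}/(\alpha-1)$. If
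$\alpha=1$, then $h_y$ is bounded and $V(z)\to\infty$. If $\alpha<1$, then
$h_y(z)\to0$ while $V$ stays away from zero. In every case,
\[
  \lim_{\abs z\to\infty}\frac{m(y)h_y(z)}{V(z)}=(\alpha-1)_+,
\]
which says precisely that $f_y(z)/V(z)\to0$. Hence $K^nf_y\to0$, and
\eqref{iterate} yields $f_y=\sum_{k\ge0}K^kr_y$. By Lemma \ref{series}, this
is the hitting density.

If $\alpha\ge1$, then $V(z)\to\infty$, so Lemma \ref{vanish} also applies to
$g\equiv1$. It gives $\stP_x(N>n)\to0$, that is, $\stP_x(\tau=\infty)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{escape}]
For $x>1$, the substitution $u=(t-1)/(t+1)$ shows that
\[
  V(x)=2^{\alpha-1}s_b\int_0^{\frac{x-1}{x+1}}u^{b-1}(1-u)^{-\alpha}\,\dd u.
\]
As $x\to+\infty$, this converges to
\[
  \ell=\frac{2^{\alpha-1}\Gamma(1-\alpha)}{\Gamma(1-a)\Gamma(1-b)},
\]
by the beta integral and the identity $s_b=1/(\Gamma(b)\Gamma(1-b))$. The
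constant $\ell$ is symmetric in $a$ and $b$, so it is also the limit of $V$ at
$-\infty$. Lemma \ref{vanish}, applied to $g=V-\ell$, now gives
$V(x)-\ell\,\stP_x(N>n)\to0$. Therefore $\stP_x(\tau=\infty)=V(x)/\ell$, which
is the stated formula.
\end{proof}

\end{document}
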